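\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}

\newcommand{\cond}{\,\vert\,}
\newcommand{\defeq}{\triangleq}
\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\dv}{\boldsymbol{\delta}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\zerov}{\mathbf{0}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Vc}{\mathcal{V}}

\begin{document}

\title{A Short Proof of the Secrecy Degrees of Freedom of MISO Wiretap
and Broadcast Channels\\ with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
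\maketitle

\begin{abstract}
The Gaussian multiple-input single-output (MISO) wiretap channel with
delayed channel state information at the transmitter is revisited. Yang,
Piantanida, Kobayashi, and Shamai showed that it has $2/3$ secrecy degrees
of freedom (SDoF), and found the SDoF region for two confidential messages.
We give a simpler proof of both results. The converse estimates one
quantity, the mutual information between the outputs of the two receivers.
Reliability forces it to be at least half the sum rate, while secrecy forces
it to be at most the single-user capacity minus the confidential rate. The
whole outer bound follows by comparing the two estimates. For achievability,
we show that the unintended receiver sees a message only as a shift of the
artificial noise, so that a ratio of volumes bounds the leakage of every
codebook.
\end{abstract}

\section{Introduction}

Under fast fading, channel state information (CSI) is often obsolete by the
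time it reaches the transmitter. Maddah-Ali and Tse \cite{MAT} discovered
that such delayed CSI at the transmitter (CSIT) still increases the degrees
of freedom of the multiple-input single-output (MISO) broadcast channel.
Yang, Piantanida, Kobayashi, and Shamai \cite{YPKS} then proved that it also
provides secrecy. They showed that the MISO wiretap channel has exactly
$2/3$ secrecy degrees of freedom (SDoF), and that the SDoF region of the
two-user broadcast channel with confidential messages (BCC) is given by
$3d_1+d_2\le2$ and $d_1+3d_2\le2$.

The converse in \cite{YPKS} starts from two lists of entropy inequalities.
It derives two different bounds on the confidential rate, each using
secrecy, and balances them by a max-min over the output entropies. For the
BCC, it also conditions the secrecy constraint on the other message and
solves a second max-min. The same method was extended to multi-antenna
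receivers in \cite{YKPS} and to links of unequal strength in \cite{AS}.
Reference \cite{MTU} recovers the region from a result on alternating CSIT,
proved by channel enhancement and local statistical equivalence. For erasure
channels with state feedback, \cite{CPFD} obtains a converse by balancing
the key that is generated against the key that is consumed.

In this paper, we work instead with the mutual information between the two
output sequences $Y^n$ and $Z^n$, given the channel states. We show that, up
to negligible terms, the rates satisfy
\begin{equation}\label{eq:sandwich}
  \frac{R_1+R_2}{2}\ \le\ \frac1n\, I(Y^n;Z^n)\ \le\ \log P-R_1 .
\end{equation}
The left inequality does not use secrecy, and the right one does not use the
symmetry between the receivers. Together they give $3d_1+d_2\le 2$, which
contains the wiretap bound. Thus secrecy is used once, no conditional
leakage appears, and there is nothing to optimize.

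To our knowledge, the left inequality and this route to the converse are
new. The other ingredients are borrowed, and we prove them where they are
needed. The entropy symmetry behind the left inequality is that of
\cite[Lemma~1]{YPKS} (see also \cite{VV}). The right inequality is familiar
from secret-key agreement \cite{Maurer,AC}. The transmit signals are
essentially those of \cite{YPKS}, which combine \cite{MAT} with artificial
noise \cite{GN}. We change only their analysis, where a shift of the noise
replaces the equivalent channel matrices and rank computations of
\cite{YPKS,YKPS}. Masking a discrete constellation by bounded noise is a
standard device (see e.g. \cite{KZ}), and it is known that leakage
$o(\log P)$ can be reached without random binning (see e.g. \cite{LA}).

Section II fixes the model. Section III treats the wiretap channel, with
tools stated for two messages, and Section IV applies them to the BCC.
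Section V concludes. Only textbook facts \cite{CT} are used without proof.

{\bf Notations:} Vectors and matrices are in bold, $\|\cdot\|$ is the
Euclidean or operator norm, and $h_{t1}$ is the first entry of $\hv_t$. We
write $X^n,Y^n,Z^n$ for the random input and output sequences, $H$ for
entropy, and $h$ for differential entropy. Logarithms are in base $2$.

\section{System Model}

A transmitter with $M\ge2$ antennas sends $\xv_t\in\CC^M$ in slot
$t=1,\dots,n$. Receivers 1 and 2 observe
\begin{equation*}
  Y_t=\hv_t^\T\xv_t+e_t,\qquad Z_t=\gv_t^\T\xv_t+b_t .
\end{equation*}
The noises $e_t,b_t$ are independent and identically distributed (i.i.d.)
$\mathcal{N}_{\mathcal C}(0,1)$. The vectors
$\hv_1,\gv_1,\hv_2,\gv_2,\dots$ are i.i.d. and independent of the noises,
and $S_t\defeq(\hv_t,\gv_t)$ is the state. The fading law is arbitrary,
subject to two conditions that are implicit in \cite{YPKS}. First, $\hv_t$
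and $\gv_t$ are almost surely linearly independent. Second,
\begin{equation*}
  C(P)\defeq\EE\log\bigl(1+P\|\hv_t\|^2\bigr)
\end{equation*}
is finite. Note that $C(P)\le\log P+C(1)$ for $P\ge1$.

\begin{definition}
A code of length $n$ with delayed CSI has the following parts.
\begin{itemize}
\item Uniform messages $W_1,W_2$ of rates $R_k\defeq H(W_k)/n$, and private
randomness $K$ at the transmitter. These are independent of each other, of
the states, and of the noises.
\item Encoders $\xv_t=f_t(W_1,W_2,K,S^{t-1})$ that satisfy
$\frac1n\sum_t\EE\|\xv_t\|^2\le P$.
\item A decoder of $W_1$ from $(Y^n,S^{n-1},\hv_n)$ and a decoder of $W_2$
from $(Z^n,S^{n-1},\gv_n)$, with error probabilities $p_1$ and
$p_2$.\footnote{The receivers have delayed CSI of both channels, as in the
introduction and the schemes of \cite{YPKS} and in the formal definition of
\cite{YKPS}.}
\end{itemize}
Its leakages are $L_1\defeq I(W_1;Z^n,S^n)$ and $L_2\defeq I(W_2;Y^n,S^n)$.
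A pair $(d_1,d_2)$ is {\em achievable} if for each $P$ there are codes with
$p_1,p_2\to0$ as $n\to\infty$ such that, for $k=1,2$,
\begin{equation*}
  \lim_{P\to\infty}\liminf_{n\to\infty}\frac{R_k}{\log P}\ge d_k,\quad
  \lim_{P\to\infty}\limsup_{n\to\infty}\frac{L_k}{n\log P}=0 .
\end{equation*}
The {\em wiretap channel} is the case of constant $W_2$, and its SDoF is the
supremum of the achievable $d_1$.
\end{definition}

Our codes satisfy $\|\xv_t\|^2\le P$ in every slot. Hence the results also
hold if the power constraint is imposed on each realization of the input.

\section{MISO Wiretap Channel with Delayed CSIT}

A second message does not lengthen the arguments of this section, so we
carry it along for later use.

\subsection{Upper Bound on the SDoF}

\begin{theorem}[upper bound]\label{thm:ub}
Every achievable pair satisfies $3d_1+d_2\le2$. In particular, the SDoF of
the wiretap channel is at most $2/3$.
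\end{theorem}

In this subsection, every entropy and mutual information is conditioned on
$S^n$, which we omit from the notation. Since the messages are independent
of $S^n$, we still have $H(W_k)=nR_k$, and $L_1=I(W_1;Z^n)$. Put
\begin{equation*}
  \epsilon_1\defeq H(W_1\cond Y^n),\qquad
  \epsilon_2\defeq H(W_2\cond Z^n).
\end{equation*}
Since $\xv_t$ is independent of $\hv_t$, the Gaussian maximum entropy bound
gives $h(Y_t)\le\EE\log\bigl(\pi e(1+\|\hv_t\|^2\,\EE\|\xv_t\|^2)\bigr)$,
and likewise for $Z_t$. The differential entropies below are therefore
finite, each being at least that of the corresponding noise. Summing over
$t$ and using concavity gives the usual single-user bound
\begin{equation}\label{eq:p2p}
  I(X^n;Y^n)\le nC(P).
\end{equation}

The following lemma says that two receivers who can decode must have
overlapping observations.

\begin{lemma}[overlap]\label{lem:overlap}
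Every code, secret or not, satisfies
\begin{equation*}
  n(R_1+R_2)\le 2I(Y^n;Z^n)+2\epsilon_1+2\epsilon_2 .
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Exchanging $(\hv_t,e_t)$ with $(\gv_t,b_t)$ preserves the underlying
probability law. It does not affect $W_1$, $\xv_t$, or the earlier outputs,
it only reorders the entries of $S^n$, and it exchanges $Y_t$ with $Z_t$.
This gives the equality in
\begin{align*}
  h(Z^n\cond Y^n,W_1)
  &\le\sum_{t}h(Z_t\cond Y^{t-1},Z^{t-1},W_1)\\
  &=\sum_{t}h(Y_t\cond Y^{t-1},Z^{t-1},W_1)\\
  &\le h(Y^n\cond W_1),
\end{align*}
where both inequalities follow from the chain rule by dropping conditions.
The first term is at least $h(Z^n\cond Y^n)-\epsilon_1$, because
$I(W_1;Z^n\cond Y^n)\le\epsilon_1$. The last term equals
$h(Y^n)-nR_1+\epsilon_1$. This and the same argument for receiver 2 give
\begin{align*}
  nR_1&\le h(Y^n)-h(Z^n\cond Y^n)+2\epsilon_1,\\
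  nR_2&\le h(Z^n)-h(Y^n\cond Z^n)+2\epsilon_2 .
\end{align*}
The sum of these two inequalities is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ub}]
The noise $e^n$ is independent of $(W_1,X^n,Z^n,S^n)$. By \eqref{eq:p2p} and
data processing,
\begin{align}
  nC(P)&\ge I(W_1,Z^n;Y^n)\nonumber\\
  &=I(Y^n;Z^n)+I(W_1;Y^n\cond Z^n)\nonumber\\
  &\ge I(Y^n;Z^n)+nR_1-L_1-\epsilon_1,\label{eq:secrecy}
\end{align}
since $H(W_1\cond Z^n)=nR_1-L_1$ and $H(W_1\cond Y^n,Z^n)\le\epsilon_1$.
Substituting \eqref{eq:secrecy} in Lemma \ref{lem:overlap} yields
\begin{equation}\label{eq:final}
  n(3R_1+R_2)\le 2nC(P)+2L_1+4\epsilon_1+2\epsilon_2 .
\end{equation}
By Fano's inequality, $\epsilon_k\le1+nR_kp_k$. Divide by $n\log P$, and let
first $n$ and then $P$ tend to infinity.
\end{IEEEproof}

\subsection{Achievability: Symmetric Case}

\begin{theorem}[symmetric case]\label{thm:sym}
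With delayed CSIT on both channels, the SDoF of the wiretap channel equals
$2/3$.
\end{theorem}

For all achievability results we may take $M=2$. Indeed, for linearly
independent $\hv,\gv$, the polynomial $\det([\hv\ \gv]^\T\Am)$ in
$\Am\in\CC^{M\times2}$ is nonzero. By Fubini's theorem, some fixed precoder
with $\|\Am\|\le1$ keeps the two channels almost surely linearly
independent. Moreover, $h_{t1}$ and $g_{t1}$ are then almost surely nonzero,
since $\Pr\{h_{t1}=0\}^2=\Pr\{h_{t1}=g_{t1}=0\}=0$.

A {\em $T$-slot scheme} takes artificial noise $\uv$ and data $\vv_1,\vv_2$
in the unit balls of $\CC^2,\CC^{m_1},\CC^{m_2}$, and sends
$\xv_t=\frac14\sqrt P\,\sv_t$ for $t=1,\dots,T$. Here $\|\sv_t\|\le4$, and
$\sv_t$ is linear in $(\uv,\vv_1,\vv_2)$ with coefficients that depend only
on $S^{t-1}$. We call $\hv_t^\T\sv_t$ and $\gv_t^\T\sv_t$ the {\em noiseless
outputs}. The next lemma turns two properties of these outputs into a code.

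\begin{lemma}[masking by a shift]\label{lem:shift}
Suppose that, almost surely and for each $k$ with $m_k>0$:
\begin{itemize}
\item[(a)] receiver $k$ can compute $\vv_k$ as a linear function of its
noiseless outputs;
\item[(b)] for some matrix $\Dm_k$ that depends only on the states,
replacing $(\uv,\vv_k)$ by $(\uv+\Dm_k\vv_k,\zerov)$ does not change the
noiseless outputs of the other receiver.
\end{itemize}
Then $(m_1/T,\,m_2/T)$ is achievable.
\end{lemma}

\begin{IEEEproof}
Repeat the scheme over $N=\lfloor n/T\rfloor$ blocks, with $\uv$ drawn
independently and uniformly from the unit ball in each block. The two
messages are coded separately and in the same way, so take $k=1$. Let $\Vc$
consist of the points of the unit ball of $\CC^{m_1}$ whose real coordinates
are multiples of $(\log P)/\sqrt P$. Then
$\log|\Vc|=m_1\log P+o(\log P)$.

{\em Reliability.} Applied to the rescaled noisy outputs, the map in (a)
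returns $\vv_1+\xiv/\sqrt P$. Here $\xiv$ depends only on the states and
thermal noises of the block, and not on $P$. Rounding to the nearest point
of $\Vc$ thus fails with probability at most
$\eta\defeq\Pr\{\|\xiv\|\ge\frac12\log P\}$, which tends to $0$ as
$P\to\infty$. The blocks form a discrete memoryless channel, whose capacity
is at least $(1-\eta)\log|\Vc|-1$ by Fano's inequality. By Shannon's
theorem, every rate below capacity is attained by deterministic codes with
vanishing error probability. We use any such codes with
$m_1\log P+o(\log P)$ bits per block.

{\em Secrecy.} Let $\uv_i'\defeq\uv_i+\Dm_{1,i}\vv_{1,i}$ be the shifted
noise in block $i$. By (b), $Z^n$ is a function of the $\uv_i'$, the states,
and the pair $(W_2,b^n)$. This pair is independent of
$(W_1,\uv_1',\dots,\uv_N',S^n)$. As the $\uv_i$ are independent, we get
\begin{equation*}
  L_1\le I(W_1;\uv_1',\dots,\uv_N'\cond S^n)
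  \le\sum_{i=1}^N I(\vv_{1,i};\uv_i'\cond S^n).
\end{equation*}
For fixed states, the $i$th term equals $h(\uv_i')-h(\uv_i)$. Since $\uv_i'$
lies in the ball of radius $1+\|\Dm_{1,i}\|$ in $\CC^2=\mathbb{R}^4$,
comparing volumes bounds this by $4\log(1+\|\Dm_{1,i}\|)$. The term is also
at most $\log|\Vc|$. Hence
\begin{equation*}
  L_1/N\le\EE\min\bigl\{4\log(1+\|\Dm_1\|),\ \log|\Vc|\bigr\}.
\end{equation*}
As $\Dm_1$ does not depend on $P$, the right side is $o(\log P)$ by
dominated convergence.
\end{IEEEproof}

Conditions (a) and (b) are not affected by rescaling the noiseless outputs.
From now on, $\hv_t$ and $\gv_t$ therefore denote the channel vectors
divided by their norms. In each scheme below, $\|\sv_t\|\le4$ then follows
from the triangle inequality.

\begin{IEEEproof}[Proof of Theorem \ref{thm:sym}]
Theorem \ref{thm:ub} gives the upper bound. For the lower bound, take
$(m_1,m_2,T)=(2,0,3)$ and
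\begin{equation}\label{eq:three}
  \sv_1=\uv,\quad
  \sv_2=\vv_1+\begin{bmatrix}\hv_1^\T\uv\\0\end{bmatrix},\quad
  \sv_3=\begin{bmatrix}\gv_2^\T\sv_2\\0\end{bmatrix}.
\end{equation}
Receiver 1 obtains $\hv_1^\T\uv$, $\hv_2^\T\sv_2$, and $\gv_2^\T\sv_2$. The
last two determine $\sv_2$, and the first then gives $\vv_1$. This is (a).
The noiseless outputs of receiver 2 are determined by
\begin{equation}\label{eq:view}
  \gv_1^\T\uv\quad\text{and}\quad
  \gv_2^\T\sv_2=\gv_2^\T\vv_1+g_{21}\hv_1^\T\uv .
\end{equation}
Let $\dv=\Dm_1\vv_1$ be the unique solution of
\begin{equation}\label{eq:shift}
  \gv_1^\T\dv=0,\qquad g_{21}\hv_1^\T\dv=\gv_2^\T\vv_1 .
\end{equation}
Replacing $(\uv,\vv_1)$ by $(\uv+\dv,\zerov)$ preserves both numbers in
\eqref{eq:view}. This is (b), and Lemma \ref{lem:shift} applies.
\end{IEEEproof}

\subsection{Achievability: Asymmetric Case}

\begin{theorem}[asymmetric case]
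The SDoF $1/2$ can be achieved by an encoder that knows only the past
channels of receiver 1.
\end{theorem}

\begin{IEEEproof}
Take $(m_1,m_2,T)=(1,0,2)$, with $\sv_1=\uv$ and
$\sv_2=[v_1+\hv_1^\T\uv\quad0]^\T$. Receiver 1 finds $v_1$ by subtraction.
Condition (b) holds with the shift defined by $\gv_1^\T\dv=0$ and
$\hv_1^\T\dv=v_1$.
\end{IEEEproof}

The optimality of $1/2$ was left open in \cite{YPKS}. It is treated in
\cite{LA,MTU}, and we do not address it.

\section{Broadcast Channel with Confidential Messages (BCC)}

\begin{theorem}[SDoF region]\label{thm:bcc}
With delayed CSIT on both channels, a pair $(d_1,d_2)$ of nonnegative
numbers is achievable if and only if
\begin{equation*}
  3d_1+d_2\le2\quad\text{and}\quad d_1+3d_2\le2 .
\end{equation*}
\end{theorem}

\subsection{Outer Bound on the SDoF Region}

The first inequality is Theorem \ref{thm:ub}, and the second is the same
theorem with the receivers exchanged.

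The nonzero vertices of this region are $(\frac23,0)$, $(0,\frac23)$, and
$(\frac12,\frac12)$. Theorem \ref{thm:sym} provides the first two. When
independent codes are used on disjoint sets of slots, their message lengths
add and so do their leakages. By time sharing, it remains only to achieve
the third vertex.

\subsection{Achieving $(d_1,d_2)=(\frac12,\frac12)$}

Take $(m_1,m_2,T)=(2,2,4)$. Keep $\sv_1$ and $\sv_2$ as in \eqref{eq:three},
and continue with
\begin{equation*}
  \sv_3=\vv_2+\begin{bmatrix}\gv_1^\T\uv\\0\end{bmatrix},\qquad
  \sv_4=\begin{bmatrix}\gv_2^\T\sv_2+\hv_3^\T\sv_3\\0\end{bmatrix}.
\end{equation*}
Receiver 1 hears $\hv_3^\T\sv_3$ in slot 3, so slot 4 gives it
$\gv_2^\T\sv_2$. It then finds $\vv_1$ as before, which is (a). For fixed
$\vv_2$, the two numbers in \eqref{eq:view} determine $\sv_3$ and $\sv_4$,
and hence all four noiseless outputs of receiver 2. The same shift
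\eqref{eq:shift} therefore gives (b).

Exchanging the receivers, their data, and slots 2 and 3 leaves these
formulas unchanged, so (a) and (b) also hold for $k=2$.
Lemma \ref{lem:shift} now yields $(\frac12,\frac12)$, and
Theorem \ref{thm:bcc} is proved.

\begin{remark}
The overlap required by Lemma \ref{lem:overlap} is visible in the schemes.
The three-slot scheme delivers two symbols, and the receivers share one
observation, $\gv_2^\T\sv_2$. The four-slot scheme delivers four symbols,
and they share two, $\gv_2^\T\sv_2$ and $\hv_3^\T\sv_3$.
\end{remark}

\section{Conclusions}

We have reproved the four theorems of \cite{YPKS} for every $M\ge2$. Both
converses come from the two estimates of $I(Y^n;Z^n)$ in
\eqref{eq:sandwich}: the receivers must share half as much information as
they decode in total, and a confidential message must fit in what they do
not share. The resulting bound \eqref{eq:final} holds at every power and
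block length. On the achievability side, the secrecy of each scheme reduces
to solving two linear equations for a shift of the artificial noise.

\begin{thebibliography}{13}

\bibitem{MAT}
M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state
information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58,
no.~7, 2012.

\bibitem{YPKS}
S.~Yang, P.~Piantanida, M.~Kobayashi, and S.~Shamai, ``On the secrecy
degrees of freedom of multi-antenna wiretap channels with delayed CSIT,'' in
\emph{Proc. IEEE ISIT}, 2011, arXiv:1108.1421.

\bibitem{YKPS}
S.~Yang, M.~Kobayashi, P.~Piantanida, and S.~Shamai, ``Secrecy degrees of
freedom of MIMO broadcast channels with delayed CSIT,'' \emph{IEEE Trans.
Inf. Theory}, vol.~59, no.~9, 2013, arXiv:1112.2306.

\bibitem{AS}
Z.~H. Awan and A.~Sezgin, ``Interplay between delayed CSIT and network
topology for secure MISO BC,'' arXiv:1510.07930, 2015.

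\bibitem{MTU}
P.~Mukherjee, R.~Tandon, and S.~Ulukus, ``Secure degrees of freedom region
of the two-user MISO broadcast channel with alternating CSIT,''
arXiv:1502.02647, 2015.

\bibitem{CPFD}
L.~Czap, V.~M. Prabhakaran, C.~Fragouli, and S.~Diggavi, ``Secret
communication over broadcast erasure channels with state-feedback,''
arXiv:1408.1800, 2014.

\bibitem{VV}
C.~S. Vaze and M.~K. Varanasi, ``The degrees of freedom region and
interference alignment for the MIMO interference channel with delayed
CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{Maurer}
U.~M. Maurer, ``Secret key agreement by public discussion from common
information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.

\bibitem{AC}
R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and
cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory},
vol.~39, no.~4, 1993.

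\bibitem{GN}
S.~Goel and R.~Negi, ``Guaranteeing secrecy using artificial noise,''
\emph{IEEE Trans. Wireless Commun.}, vol.~7, no.~6, 2008.

\bibitem{KZ}
A.~Khisti and D.~Zhang, ``Artificial-noise alignment for secure multicast
using multiple antennas,'' arXiv:1211.4649, 2012.

\bibitem{LA}
S.~Lashgari and A.~S. Avestimehr, ``Blind MIMOME wiretap channel with
delayed CSIT,'' arXiv:1405.0521, 2014.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\end{thebibliography}

\end{document}
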